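\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sX}{\mathsf X}

\begin{document}

\title{Diluted banded random matrices: Localization on the scale $b^2$ and Poisson statistics at bounded mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenfunctions of $N\times N$ diluted Gaussian band matrices, with bandwidth $b$ and a bounded mean number of nonzero entries per row, decay exponentially on a scale of order at most $b^2$. The estimate has no prefactor growing with $b$. It implies that the scaled entropic localization length obeys $\beta\le \mathrm{const}\cdot b^2/N$. We also prove that the local eigenvalue statistics are Poisson whenever $b^2/N\to0$, with no logarithmic margin. The proof rests on the observation that a fixed fraction of the vertices of degree one act as voltage probes closed by random phases.
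\end{abstract}

\maketitle

{\it Introduction and outlook}.--
Banded random matrices are standard models of disordered wires. Simulations \cite{CMI} and a $\sigma$-model calculation \cite{FM} predicted that their localization length is of order $b^2$, where $b$ is the bandwidth. The ratio $b^2/N$ should therefore govern both eigenfunctions and spectra.

For full bands much of this is now proved. Delocalization holds for $b\ge N^{1/2+\epsilon}$ \cite{YY,ER}. After polynomial bounds in \cite{Sch,CS}, Drogin \cite{Dro} bounded the eigenfunction correlator by $b^{C}e^{-c|x-y|/b^2}$ for block tridiagonal matrices with smooth entry densities. Fan and Zou \cite{FZ} obtained Poisson statistics for Gaussian block matrices with $b^2\ln N\ll N$. The critical window of a complex Gaussian block model is described in \cite{GR}, and the block Anderson model is treated in \cite{Yin}.

Less is known about diluted bands. M\'endez-Berm\'udez, Ferraz de Arruda, Rodrigues and Moreno \cite{MB} introduced the diluted banded random matrix (dBRM) model, in which a fraction $\alpha$ of the band is kept. They fitted its scaled localization length numerically by
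\begin{equation}\label{fit}
\beta/(1-\beta)=\gamma(\alpha)\,\big[(\alpha b)^2/N\big]^{\delta(\alpha)},\qquad \delta\approx1,
\end{equation}
and found that the same variable scales the level spacings at moderate dilution. The localization theorems above do not cover this model. Singular entry distributions and the true band shape are both listed as open problems in \cite{Dro}, and the work \cite{CL} on band random graphs concerns the spectral edge at fixed $\alpha$.

This paper proves the localized half of the $b^2/N$ scaling picture under strong dilution, where $\alpha b$ stays bounded while $b$ and $N$ are arbitrary. To our knowledge it gives the first localization bound of order $b^2$ for a sparse band matrix. In this regime it also avoids the prefactor $b^C$ of \cite{Dro} and the logarithm of \cite{FZ}.

Three known ideas enter the proof. A Cauchy potential averages to an imaginary one \cite{Lloyd}. An imaginary potential can be viewed as a voltage probe \cite{But}. A single one-channel probe is equivalent to an average over a random reflection phase \cite{PSFB}. Cauchy potentials are also related to conductance networks in \cite{Sabot}. The dBRM has Gaussian entries, and the new steps are to find exact Cauchy variables inside it and to show that these sparse probes absorb a wave within $O(b)$ sites.

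\medskip
{\it Model definition and statement of the problem}.--
Let $H$ be an $N\times N$ real symmetric matrix whose entries on and above the diagonal are independent. The diagonal entries are centered Gaussians of variance 2. For $0<|x-y|<b$, the entry $H_{xy}$ is a standard Gaussian with probability $\alpha$ and is zero otherwise. All other entries vanish. This is the model of \cite{MB} with independent deletions. Throughout,
\[
0<\alpha\le 1/2,\qquad p=\alpha b .
\]
The nonzero off-diagonal entries form a graph of mean degree at most $2p$.

Let $E_1<\dots<E_N$ be the eigenvalues, which are almost surely simple, and let $\Psi^k$ be the unit eigenvectors. We write $P_I$ for the projection onto a set of sites $I$. The norm $\|\cdot\|$ is the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|_\op$ is the operator norm. The letters $C,c$ denote positive absolute constants.

\begin{theorem}\label{T1}
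For $E_0>0$ put $\xi=(b^2/p)\exp[C(1+p+E_0^2)]$. For every interval $\mathcal E\subset[-E_0,E_0]$ and all sets of sites $I,J$ with $r=\min J-\max I>0$,
\[
\EE\sum_{k:\,E_k\in\mathcal E}\|P_I\Psi^k\|\,\|P_J\Psi^k\|\le C|\mathcal E|\,(|I|+|J|)\,e^{-r/\xi}.
\]
\end{theorem}

Let $S=-\sum_x\Psi_x^2\ln\Psi_x^2$ be the Shannon entropy of an eigenvector. Let $\langle S\rangle$ be its average over the ensemble and over $N/4<k\le 3N/4$. As in \cite{MB}, set $\ell_N=N\exp(\langle S\rangle-S_{\rm GOE})$ and $\beta=\ell_N/N$, where $S_{\rm GOE}=\ln N+O(1)$.

\begin{theorem}\label{T2}
For all $b$ and $N\geq2$,
\[
\beta\le \frac{e^{C(1+p)}}{p}\,\frac{b^2}{N}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Fix $E\in\mathbb R$. Let $N\to\infty$ with $b^2/N\to0$ and with $p$ in a compact subset of $(0,\infty)$. Let $\rho_N$ be the mean number of eigenvalues in $[E,E+1/N]$. Then $\rho_N$ stays bounded away from $0$ and $\infty$, and the points $N\rho_N(E_k-E)$ converge in law to the Poisson process of unit intensity.
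\end{theorem}

We use the Wegner and Minami estimates \cite{WM} in the following form. Let $A$ be any real symmetric $d\times d$ matrix, and let $V$ be diagonal with independent centered Gaussian entries of variance 2. If $\mathcal N$ counts the eigenvalues of $A+V$ in an interval $\mathcal E$, then
\begin{equation}\label{WM}
\EE\,[1_{\mathcal E}(A+V)]_{xx}\le C|\mathcal E|,\qquad
\EE\,\mathcal N\le Cd|\mathcal E|,\qquad
\EE\,\mathcal N(\mathcal N-1)\le C(d|\mathcal E|)^2 .
\end{equation}
These bounds also apply to the Schur complement of $H-E$ onto any set of sites. Indeed, it is the sum of the Gaussian diagonal on that set and an independent matrix.

\medskip
{\it Scattering matrices and probes}.--
Given a real symmetric matrix $K$ and real vectors $w_a$, called leads, define
\[
G=\Big(K-i\sum_a w_aw_a^{T}\Big)^{-1},\qquad U_{aa'}=\delta_{aa'}+2i\,w_a^TGw_{a'} .
\]
The scattering matrix $U$ is symmetric and unitary. If the inverse does not exist, the kernel is orthogonal to all leads and we discard it. A unit lead at the site $x$ is the coordinate vector $e_x$.

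To \emph{close} a lead $z$ with a real parameter $\omega$ is to replace $-iw_zw_z^T$ by $\omega w_zw_z^T$. Put $\zeta=(\omega+i)/(\omega-i)$. If a set $\sP$ of leads is closed and $Z=\mathrm{diag}(\zeta_z)$, the resolvent identity gives the scattering matrix of the remaining leads $\sX$:
\begin{equation}\label{close}
\hat U=U_{\sX\sX}+U_{\sX\sP}\,(Z^{-1}-U_{\sP\sP})^{-1}U_{\sP\sX}.
\end{equation}
When $\omega$ is standard Cauchy, $\zeta$ is uniform on the unit circle. For a single lead $z$, expanding (\ref{close}) in powers of $\zeta$ then gives
\begin{equation}\label{kron}
\EE\hat U_{aa'}=U_{aa'},\qquad
\EE|\hat U_{aa'}|^2=|U_{aa'}|^2+\frac{|U_{az}|^2|U_{za'}|^2}{1-|U_{zz}|^2}.
\end{equation}
The last term is zero if $|U_{zz}|=1$. This is the one-probe identity of \cite{PSFB}.

The next lemma is a form of the Kolmogorov-type bound used in \cite{AENSS}. Its constant does not depend on the dimension.

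\begin{lemma}\label{L1}
Let $\|\varrho\|_\op\le1$, let $Z_0$ be unitary, and let $\zeta$ be uniform on the unit circle. For $s\in\{1/4,1/2\}$ and all matrices $A,B$,
\[
\EE\|A(\zeta^{-1}Z_0-\varrho)^{-1}B\|^s\le C\|A\|^s\|B\|^s .
\]
\end{lemma}

\begin{proof}
Factoring out $\zeta^{-1}Z_0$, it suffices to treat $(1-\zeta\varrho)^{-1}$. The function $f(\zeta)=u^*(1-\zeta\varrho)^{-1}u$ has positive real part in the unit disc, so $|f|^s\le \mathrm{Re}(f^s)/\cos(\pi s/2)$. The mean value property and Fatou's lemma give $\EE|f|^s\le C\|u\|^{2s}$. By polarization and homogeneity,
\[
\EE|u^*(1-\zeta\varrho)^{-1}v|^s\le C\|u\|^s\|v\|^s .
\]
Take $u=A^*g$ and $v=Bg'$, with $g,g'$ independent standard complex Gaussian vectors, and average. For every matrix $Y$ we have $\EE|g^*Yg'|^s\ge c\|Y\|^s$, by H\"older's inequality and the second and fourth moments. This proves the claim.
\end{proof}

Fix a real energy $E$. A \emph{wire} $\Lambda$ consists of $n\ge2$ consecutive blocks $B_1,\dots,B_n$ of $b$ sites each and carries the matrix $H_\Lambda-E$. Its \emph{environment} is arbitrary but independent of $H_\Lambda$. On the left it consists of a real symmetric matrix and a set of leads $\sL$, all supported on $B_1$ and on extra sites to the left. On the right it consists of a real symmetric matrix and leads $\sR$, supported on $B_n$ and on extra sites to the right. We condition on the environment. Let $\hat U$ be the scattering matrix on $\sX=\sL\cup\sR$.

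Cut $k$ is the boundary between $B_k$ and $B_{k+1}$. The coupling across it has rank at most $b$, and hence so does the corresponding off-diagonal block of $G$. Therefore
\begin{equation}\label{rank}
\text{a block of a scattering matrix between leads separated by a cut has }\|\cdot\|^2\le b .
\end{equation}

Call a vertex $y\in B_2\cup\dots\cup B_{n-1}$ \emph{pendant} if, in the graph of $H_\Lambda$, it has degree one and its neighbor $x$ has degree at least two. Eliminating $y$ by a Schur complement leaves $\hat U$ unchanged. It adds the potential
\[
\omega_y=-H_{xy}^2/(H_{yy}-E)
\]
at the \emph{host} $x$. Let $\varphi$ be the density of $H_{yy}$ and let $h$ be a standard Gaussian. Given the graph, $-1/\omega_y$ has density
\begin{equation}\label{tail}
f(t)=\EE\big[h^2\varphi(E+th^2)\big]\ge c\,e^{-E^2/2}\,\EE\big[h^2e^{-t^2h^4/2}\big]\ge\frac{q}{\pi(1+t^2)},\qquad q=c\,e^{-E^2/2}<1 .
\end{equation}
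The last step keeps only $h^2\le(1+|t|)^{-1}$, which bounds the expectation below by $c(1+|t|)^{-3/2}$.

Given $H_\Lambda$, independently declare each pendant vertex a \emph{probe} with probability $q/[\pi(1+t^2)f(t)]$, where $t=-1/\omega_y$. Let $\mathcal G$ denote the graph together with the set of probes. Distinct pendant vertices involve disjoint entries, and the Cauchy law is invariant under $t\mapsto-1/t$. The following facts result.
\begin{itemize}
\item Given the graph, each pendant vertex is a probe with probability $q$, independently.
\item Given $\mathcal G$, the $\omega_y$ of the probes are independent standard Cauchy variables. They are independent of the entries left after the probes are eliminated.
\item Given $\mathcal G$, the edge signs are independent and uniform. Entries not involving a pendant vertex keep their independent Gaussian laws.
\end{itemize}

The \emph{open wire} is obtained by replacing every probe by a unit lead at its host. Denote its scattering matrix by $U$. Closing these leads with independent Cauchy parameters recovers $\hat U$. Give each lead a position $\theta_a$, equal to $1$ on $\sL$, to $n$ on $\sR$, and to the block number of the host for a probe.

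\medskip
{\it Transport properties}.--
The main estimate says that the open wire absorbs a wave within a bounded number of blocks.

\begin{lemma}\label{L2}
Let $F_{jk}=\sum_{\theta_a\le j,\ \theta_{a'}>k}|U_{a'a}|^2$. For $1\le j\le k<n$,
\[
\EE F_{jk}\le2b\,e^{-\mu(k-j)},\qquad \mu=c\,p\,e^{-16p-E^2}.
\]
\end{lemma}

\begin{proof}
Fix $j$. For a lead $z$ put $A(z)=\sum_{\theta_a\le j}|U_{za}|^2$, and put $A_m=\sum_{\theta_z=m}A(z)$. Then $F_{jk}=\sum_{m>k}A_m$, and $F_{jk}\le b$ by (\ref{rank}).

Let $\kappa=e^{-4p}/2$. Call a cut $k$ with $j<k\le n-2$ \emph{good} if $B_k$ and $B_{k+1}$ each contain at least $\kappa b$ isolated vertices. Let $\nu_m$ be the number of good cuts $k<m$. We first show that, for $1\le\lambda\le2$,
\begin{equation}\label{fick}
\EE\big[1_{k\text{ good}}\,\lambda^{\nu_k}F_{jk}\big]\le C_1\,\EE\big[\lambda^{\nu_k}(A_k+A_{k+1})\big],\qquad C_1=\frac{C}{\kappa^2q^2p}\ge1 .
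\end{equation}

\emph{Step 1: signs.} Condition on $\mathcal G$. Let $Y$ be the block of $U$ for which $F_{jk}=\|Y\|^2$. Reversing the signs of all edges of the open wire that cross cut $k$ amounts to conjugating by $-1$ on the right of the cut. This sends $Y$ to $-Y$, so $Y$ has mean zero with respect to these signs. The Efron--Stein inequality \cite{ES} gives
\begin{equation}\label{es}
\EE[F_{jk}\mid\mathcal G]\le\sum_{xy}\EE\big[\|Y-Y^{xy}\|^2\mid\mathcal G\big].
\end{equation}
Here $xy$ runs over the edges with $x\in B_k$ and $y\in B_{k+1}$, and $Y^{xy}$ is any matrix that does not depend on the sign of $H_{xy}$. A vertex of degree one in these blocks carries no lead, so the sign of its edge does not affect $Y$. We may therefore keep only edges with $\deg x,\deg y\ge2$.

\emph{Step 2: one edge.} For such an edge, the $2\times2$ block $H_{\{x,y\}}$ is Gaussian and independent of the other entries. Fix $v\in[-1,1]^2$. Let $U^v$ be the scattering matrix obtained by replacing this block by $\mathrm{diag}(v)$ and attaching two new unit leads $z_1,z_2$ at $x,y$. Take $Y^{xy}$ to be the block of $U^v$ with the same indices as $Y$.

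Suppose first that $H_{\{x,y\}}=\mathrm{diag}(v)+O\,\mathrm{diag}(\omega_1,\omega_2)O^T$, where $O$ is a uniform rotation and $\omega_1,\omega_2$ are independent standard Cauchy variables. Then $U$ arises from $U^v$ by rotating the two new leads and closing them. By (\ref{kron}), the mean of $U$ is the restriction of $U^v$ to the old leads. Both matrices are unitary, so for each old lead $a$,
\[
\EE\sum_{a'\text{ old}}|U_{a'a}-U^v_{a'a}|^2=1-\sum_{a'\text{ old}}|U^v_{a'a}|^2=|U^v_{z_1a}|^2+|U^v_{z_2a}|^2 .
\]
The density of $O\,\mathrm{diag}(\omega_1,\omega_2)O^T$ is proportional to $[\,|\omega_1-\omega_2|(1+\omega_1^2)(1+\omega_2^2)]^{-1}$. A constant multiple of it dominates the Gaussian density of $H_{\{x,y\}}-\mathrm{diag}(v)$, uniformly in $v\in[-1,1]^2$. Hence the term $xy$ in (\ref{es}) is at most
\begin{equation}\label{virtual}
C\,\EE\Big[\sum_{\theta_a\le j}\big(|U^v_{z_1a}|^2+|U^v_{z_2a}|^2\big)\,\Big|\,\mathcal G\Big].
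\end{equation}

\emph{Step 3: switching.} Choose isolated vertices $x'\in B_k$ and $y'\in B_{k+1}$. Form $\mathcal G'$ by deleting $xy$, adding the edges $xx'$ and $yy'$, and declaring $x',y'$ to be probes. All degrees other than those of $x',y'$ are preserved, so no other vertex changes its pendant status. Consequently
\[
\mathbb P(\mathcal G')=\frac{\alpha q^2}{1-\alpha}\,\mathbb P(\mathcal G).
\]
Moreover $\nu_k(\mathcal G)\le\nu_k(\mathcal G')+1$, because among the cuts before $k$ only cut $k-1$ is affected.

The open wire of $\mathcal G'$ with $(H_{xx},H_{yy})=v$ is exactly the system defining $U^v$, with the same law for the other entries. The new probes have positions $k,k+1>j$. Average (\ref{virtual}) over $v$, using the Gaussian law conditioned on $[-1,1]^2$. The term $xy$ is then at most $C\,\EE[A(x')+A(y')\mid\mathcal G']$.

If cut $k$ is good, there are at least $(\kappa b)^2$ choices of $(x',y')$, and we average over them. The triple $(\mathcal G',x',y')$ determines $(\mathcal G,x,y)$. For fixed $\mathcal G'$, the sum of $A(x')+A(y')$ over the possible pairs is at most $b(A_k+A_{k+1})$. Summing over $\mathcal G$ gives (\ref{fick}), with the constant $Cb/[(\kappa b)^2\alpha q^2]=C_1$.

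\emph{Step 4: summation.} Let $X=\EE\sum_{m>j}\lambda^{\nu_m}A_m$. We have $\lambda^{\nu_m}=1+(\lambda-1)\sum_{k<m}1_{k\text{ good}}\lambda^{\nu_k}$, so (\ref{fick}) yields
\[
X\le b+2C_1(\lambda-1)X .
\]
The choice $\lambda=1+1/(4C_1)$ gives $X\le2b$. By Cauchy--Schwarz and $F_{jk}\le b$,
\[
\EE F_{jk}\le\big(\EE\lambda^{\nu_{k+1}}F_{jk}\big)^{1/2}\big(b\,\EE\lambda^{-\nu_{k+1}}\big)^{1/2}\le\sqrt2\,b\,\big(\EE\lambda^{-\nu_{k+1}}\big)^{1/2}.
\]
A vertex is isolated with probability at least $(1-\alpha)^{2b}\ge2\kappa$. A block therefore has at least $\kappa b$ isolated vertices with probability at least $\kappa$. By the Harris inequality, a cut in the allowed range is good with probability at least $\kappa^2$. Cuts spaced by three are independent, so
\[
\EE\lambda^{-\nu_{k+1}}\le\exp[-\kappa^2(\lambda-1)(k-j-1)/6].
\]
The claim follows with $\mu=\kappa^2(\lambda-1)/12$.
\end{proof}

Closing the probes now gives an upper bound of Ohmic form on the conductance.

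\begin{lemma}\label{L3}
In every environment, $\EE\|\hat U_{\sR\sL}\|^2\le Cb/(\mu n)$.
\end{lemma}

\begin{proof}
Let $\mathcal D=\sum_{\{a,a'\}}|U_{aa'}|^2(\theta_a-\theta_{a'})^2$, summed over unordered pairs of open leads. Closing a probe $z$ removes the terms $\sum_a|U_{az}|^2(\theta_a-\theta_z)^2$. By (\ref{kron}) and unitarity, it adds on average $\sum_{a\ne z}|U_{az}|^2(\theta_a-\bar\theta)^2$, where $\bar\theta$ is the mean of $\theta_a$ with weights $|U_{az}|^2$, $a\neq z$. The mean minimizes this sum, so $\EE\mathcal D$ cannot increase.

Close the probes one at a time. At the end $\mathcal D=(n-1)^2\|\hat U_{\sR\sL}\|^2$. At the start, a pair of leads at distance $t$ contributes to $t(t+1)/2$ of the sums $F_{jk}$. Hence $\mathcal D\le2\sum_{j\le k}F_{jk}$, which has mean at most $Cnb/\mu$ by Lemma~\ref{L2}.
\end{proof}

We next turn this into exponential decay. The usual finite-volume criteria \cite{ASFH} would lose a power of $b$ at this point, and we avoid the loss by using probes as buffers. Define
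\[
T(n)=\sup\EE\|\hat U_{\sR\sL}\|^{1/4},
\]
where the supremum is over environments. The function $T$ is nonincreasing, since part of a wire can be moved into the environment.

Split a wire into consecutive pieces $\Lambda_1,\Delta_1,M_1,M_2,\Delta_2,\Lambda_2$, with $n,l,1,1,l,n$ blocks respectively, and put $M=M_1\cup M_2$. Select probes in $\Delta_1$ and in $\Delta_2$, each regarded as a wire. Let $U$ and $G$ now refer to the system in which only these probes, denoted $\sP$, are open.

Let $U^\circ$ refer to the same system with the block $H_M-E$ replaced by zero and with unit leads $\sM$ on all sites of $M$. It splits into two independent halves and does not depend on $H_M$.

\begin{lemma}\label{L4}
Let $n,l\ge2$, $D=C(1+|E|)b$ and $\epsilon=CDb\,e^{-\mu l/8}$. Then
\begin{align}
T(2n+2l+2)&\le C_2T(n)^2+\epsilon,\label{rec1}\\
T(2n+2)&\le D\,T(n)^2,\label{rec2}
\end{align}
where $C_2\ge1$ is absolute. Moreover, $\|\hat U-U^\circ_{\sX\sX}\|\to0$ in probability whenever $T(n)\to0$ and $\epsilon\to0$. This last statement also holds if the entries between $M_1$ and $M_2$ are deleted.
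\end{lemma}

\begin{proof}
Put $Q=H_M-E+i$. Two applications of the resolvent identity give, on the leads $\sX\cup\sP$,
\begin{equation}\label{res}
U-U^\circ=U^\circ_{\cdot\,\sM}\,R\,U^\circ_{\sM\,\cdot},\qquad R=\tfrac i2\,(Q-QG_{MM}Q).
\end{equation}
We first bound $R$, conditionally on everything except $H_M$. Write $H_M=H_M^0+\omega$, where $\omega$ is the mean of the $2b$ diagonal entries. It is independent of $H_M^0$, and its density is at most $C\sqrt b$ times the Cauchy density. Let $G^\bullet$ be $G$ with $\omega$ replaced by $-i$. Then $\|G^\bullet_{MM}\|_\op\le1$, the matrix $\varrho=1+2iG^\bullet_{MM}$ is a contraction, and
\[
G_{MM}=-\frac{2i}{\omega+i}\,(\zeta^{-1}-\varrho)^{-1}G^\bullet_{MM}.
\]
Lemma~\ref{L1} gives $\EE\|G_{MM}\|^{1/2}\le Cb$. Since $\EE\|Q\|\le C(b+|E|)$, Cauchy--Schwarz yields the conditional bound
\begin{equation}\label{R}
\EE\|R\|_\op^{1/4}\le D .
\end{equation}
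If the buffers $\Delta_i$ are omitted, (\ref{res}) reads $\hat U_{\sR\sL}=U^\circ_{\sR\sM}RU^\circ_{\sM\sL}$. The outer factors are independent transmission matrices through $\Lambda_2$ and $\Lambda_1$. This proves (\ref{rec2}).

With the buffers present, let $\Xi=\|(U-U^\circ)_{\sX\cup\sP,\,\sX}\|$. By (\ref{res}), $\Xi\le\|R\|_\op\|U^\circ_{\sM\sX}\|$. Lemma~\ref{L2}, applied to $\Delta_1$ and to the reflection of $\Delta_2$, gives $\EE\|U^\circ_{\sM\sX}\|^2\le Cbe^{-\mu l}$. With (\ref{R}) we obtain
\begin{equation}\label{Xi}
\EE\,\Xi^{1/4}\le CD\,b^{1/8}e^{-\mu l/8}.
\end{equation}
The matrices $U^\circ_{\sP\sL}$ and $U^\circ_{\sR\sP}$ are independent. They are blocks of transmission matrices through $\Lambda_1$ and $\Lambda_2$, so each norm has $1/4$-moment at most $T(n)$. By symmetry of the scattering matrices and (\ref{rank}),
\[
\|U_{\sR\sL}\|\le\Xi,\qquad
\|U_{\sR\sP}\|\,\|U_{\sP\sL}\|\le\|U^\circ_{\sR\sP}\|\,\|U^\circ_{\sP\sL}\|+2\sqrt b\;\Xi .
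\]
Now close the probes by (\ref{close}). The law of $Z$ is invariant under multiplication by a common phase, so Lemma~\ref{L1} gives
\[
\EE_Z\|\hat U_{\sR\sL}\|^{1/4}\le\|U_{\sR\sL}\|^{1/4}+C\big(\|U_{\sR\sP}\|\,\|U_{\sP\sL}\|\big)^{1/4}.
\]
Taking expectations proves (\ref{rec1}). In the same way,
\[
\EE_Z\|\hat U-U^\circ_{\sX\sX}\|^{1/4}\le\Xi^{1/4}+C\big(\|U^\circ_{\sP\sX}\|+\Xi\big)^{1/2},
\]
which proves the convergence statement. Deleting the entries between $M_1$ and $M_2$ affects neither $U^\circ$ nor the proof of (\ref{R}).
\end{proof}

\begin{lemma}\label{L5}
Let $n_0=\lceil C_3(1+|E|)b/\mu\rceil$, with $C_3$ a large absolute constant. In every environment,
\[
\EE\|\hat U_{\sR\sL}\|_\op^2\le2e^{-n/(20n_0)} .
\]
\end{lemma}

\begin{proof}
Take $l=n_0$ and assume, as we may, that $D\ge e$. For $C_3$ large, Lemma~\ref{L3} gives $2C_2T(n_0)\le e^{-1}$, and also $4C_2\epsilon\le D^{-4}$. Let $k_*$ be the largest integer with $2^{k_*}\le4\ln D$.

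For $k<k_*$ set $n_{k+1}=2n_k+2l+2$. By (\ref{rec1}), the numbers $u_k=2C_2T(n_k)$ satisfy $u_{k+1}\le(u_k^2+D^{-4})/2$. Induction gives $u_k\le e^{-2^k}$ for $k\le k_*$. In particular $D\,T(n_{k_*})\le e^{-2^{k_*-1}}$.

For $k\ge k_*$ set $n_{k+1}=2n_k+2$. By (\ref{rec2}), $D\,T(n_{k+1})\le(D\,T(n_k))^2$. Thus $T(n_k)\le e^{-2^{k-1}}$ for all $k$, while $n_k\le5\cdot2^kn_0$. Monotonicity gives $T(n)\le e^{-n/(20n_0)}$ for $n\ge5n_0$. Since $\|\hat U_{\sR\sL}\|_\op\le1$, the lemma follows for every $n$.
\end{proof}

\medskip
{\it Eigenfunction properties}.--
Lemma~\ref{L5} holds for leads of any strength. Weak leads resolve single eigenfunctions, and this lets us pass from transport to eigenfunctions without a loss in $b$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $d=|I|+|J|$ and $P=P_I+P_J$. For an eigenvector $\Psi$ write $m_I=\|P_I\Psi\|^2$ and $m_J=\|P_J\Psi\|^2$. Let $\Sigma$ be the Schur complement of $H-E$ onto $I\cup J$, with eigenvalues $\sigma_j$ and unit eigenvectors $\phi_j$. Its spectrum is almost surely simple. Put $f_j=\|P_I\phi_j\|^2\|P_J\phi_j\|^2$.

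Write $H=H^0+vP$, where $v$ is the mean of the diagonal entries on $I\cup J$. It is Gaussian with variance $2/d$ and independent of $H^0$. Denote its density by $\varphi_d$. Then $\sigma_j=\sigma_j^0+v$, where $\sigma_j^0$ and $\phi_j$ do not depend on $v$.

Given $H^0$, and apart from finitely many energies, $E$ is an eigenvalue of $H$ exactly when some $\sigma_j$ vanishes. In that case $P\Psi$ is proportional to $\phi_j$. Along each analytic eigenvalue branch, $dE_k/dv=m_I+m_J$. Changing variables from $v$ to $E_k$ gives
\begin{equation}\label{area}
\EE\sum_{E_k\in\mathcal E}\frac{m_Im_J}{m_I+m_J}=\int_{\mathcal E}dE\;\EE\sum_j\varphi_d(-\sigma_j^0)f_j ,
\end{equation}
where $0/0$ is read as $0$. We have $\varphi_d(u+t)+\varphi_d(u-t)\ge2e^{-dt^2/4}\varphi_d(u)$. So for $0<\eta\le1/d$ the integrand in (\ref{area}) is at most
\begin{equation}\label{smear}
\frac C\eta\,\EE\sum_{|\sigma_j|\le\eta}f_j .
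\end{equation}

Attach a lead $\sqrt\eta\,e_x$ to each $x\in I\cup J$. The scattering matrix is $1+2i\eta(\Sigma-i\eta)^{-1}$, and its transmission block is
\[
t=\sum_j\frac{2i\eta}{\sigma_j-i\eta}\,P_J\phi_j\,(P_I\phi_j)^T .
\]
At least $r/b-1$ blocks fit between $I$ and $J$. Evaluate $n_0$ at $E_0$. By Lemma~\ref{L5} and $\|t\|_\op\le1$, for every $\eta$ we have
\[
\EE\|t\|_\op^2\le\tau:=\min\{1,\,3e^{-r/(20n_0b)}\}.
\]

Choose $\eta=\tau^{2/3}/d$ and $\eta'=\tau^{1/2}/d$. Let $\mathcal N$ count the $\sigma_j$ in $[-\eta',\eta']$. If $\mathcal N=1$ and $|\sigma_j|\le\eta$, then $\|t\|_\op\ge\sqrt{2f_j}-2\tau^{1/6}$, so $f_j\le\|t\|_\op^2+4\tau^{1/3}$. If $\mathcal N\ge2$, the sum in (\ref{smear}) is at most $\mathcal N(\mathcal N-1)$. By (\ref{WM}),
\[
\EE\sum_{|\sigma_j|\le\eta}f_j\le\tau+C\tau^{1/3}d\eta+C(d\eta')^2\le C\tau .
\]
Hence (\ref{area}) is at most $Cd|\mathcal E|\tau^{1/3}$. Also $\EE\sum_{E_k\in\mathcal E}(m_I+m_J)\le Cd|\mathcal E|$ by (\ref{WM}). Cauchy--Schwarz gives
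\[
\EE\sum_{E_k\in\mathcal E}\sqrt{m_Im_J}\le Cd|\mathcal E|\,\tau^{1/6}.
\]
This is the claim, because $120\,n_0b\le\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The variable $\mathrm{Tr}H^2$ has mean at most $2(1+p)N$ and variance at most $12(1+p)N$. Thus $\mathrm{Tr}H^2\le4(1+p)N$ except with probability $3/N$. On this event, all $E_k$ with $N/4<k\le3N/4$ lie in $[-E_0,E_0]$, where $E_0=4\sqrt{1+p}$. Since $S\le\ln N$, the exceptional event contributes $O(1)$ to $\langle S\rangle$.

Let $L=\lceil\xi\rceil$ for this $E_0$. We may assume $L\le N$, since otherwise $S\le\ln L$. Divide the sites into consecutive cells of length $L$, the last possibly shorter. Let $m_u$ be the squared norm of $\Psi$ on cell $u$. Apply Gibbs' inequality with reference weights $e^{-|u-u'|}/(3L)$ on the sites of cell $u'$, whose total is at most one. Averaging over $u$ with weights $m_u$ gives
\[
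S\le\ln(3L)+\sum_{u,u'}m_um_{u'}|u-u'| .
\]
For $u\ne u'$, Theorem~\ref{T1} gives $\EE\sum_{|E_k|\le E_0}m_um_{u'}\le CE_0Le^{-|u-u'|}$. Summing over the at most $2N/L$ cells $u$ and over $u'$, we find $\langle S\rangle\le\ln L+CE_0$. Therefore $\ell_N\le e^{C(1+p)}b^2/p$.
\end{proof}

The theorem also constrains the fit (\ref{fit}). For fixed $b$ and $\alpha\le1/2$, the length $\ell_N$ is bounded above and below as $N\to\infty$, so $\beta$ is of exact order $1/N$. Equation (\ref{fit}) can therefore persist to small values of its argument only with $\delta=1$.

\medskip
{\it Spectral properties}.--
We follow Minami's strategy \cite{WM} of cutting the matrix into independent pieces. Comparing scattering matrices, in place of resolvent entries, is what removes the logarithm.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\mathcal X$ be the point process $\{N(E_k-E)\}$. By (\ref{WM}), it is tight and its counts in bounded intervals are uniformly integrable. Pass to a convergent subsequence.

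Replacing $H$ by $H+t/N$ changes its law by $O(|t|/\sqrt N)$ in total variation. The limit is therefore translation invariant, with constant intensity $\rho=\lim\rho_N\le C$. Isolated vertices alone give $\rho_N\ge e^{-4p}(\varphi(E)+o(1))$, so $\rho>0$. It remains to show that the limit is Poisson.

Fix an integer $m$ and divide the sites into $m$ nearly equal intervals. Let $\tilde H$ be $H$ with the entries between different intervals deleted, and let $\tilde{\mathcal X}$ be its rescaled process. Since $b^2/N\to0$, we can choose $n$ with $n/b\to\infty$ and $nb/N\to0$. Around each of the $m-1$ boundaries place a wire as in Lemma~\ref{L4}, with $l=n$ and with the boundary between $M_1$ and $M_2$. Then $\epsilon\to0$, and $T(n)\to0$ by Lemma~\ref{L3}.

Let $\Omega$ be the set of sites outside these wires, so that $|\Omega^c|=o(N)$. Let $\Sigma$ and $\tilde\Sigma$ be the Schur complements of $H-E$ and $\tilde H-E$ onto $\Omega$. With leads $N^{-1/2}e_x$ at all $x\in\Omega$, the scattering matrix of $H$ is $1+2i(N\Sigma-i)^{-1}$.

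Delete the entries across the boundaries one boundary at a time. By Lemma~\ref{L4}, the scattering matrices before and after each deletion are close to the same $U^\circ_{\sX\sX}$. Hence
\[
\|(N\Sigma-i)^{-1}-(N\tilde\Sigma-i)^{-1}\|\to0\quad\text{in probability}.
\]
By the Stone--Weierstrass theorem, $\|f(N\Sigma)-f(N\tilde\Sigma)\|_\op\to0$ in probability for every continuous $f$ of compact support. The ranks of these matrices are tight by (\ref{WM}), so the difference of their traces also tends to zero.

We next compare $N\Sigma$ with $\mathcal X$. Let $n_-$ denote the number of negative eigenvalues. Inertia is additive under Schur complements. So for $t>0$ the number of eigenvalues of $N\Sigma$ in $[0,t)$ is
\[
n_-(H-E-tP_\Omega/N)-n_-(H-E).
\]
The count $\mathcal X([0,t))$ is the same expression with $P_\Omega$ replaced by the identity. Their difference counts the eigenvalues in $[0,t/N)$ of the Schur complement of $H-E-tP_\Omega/N$ onto $\Omega^c$. By (\ref{WM}), its mean is at most $Ct|\Omega^c|/N\to0$. The same argument applies to $t<0$ and to $\tilde H$. Thus $\mathcal X$ and $\tilde{\mathcal X}$ have the same limit.

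Finally, $\tilde{\mathcal X}$ is a sum of $m$ independent processes. By (\ref{WM}), each has mean count $O(1/m)$ and second factorial moment $O(1/m^2)$ in a fixed bounded interval. For continuous $f\ge0$ of compact support it follows that
\[
\EE e^{-\tilde{\mathcal X}(f)}=\exp\big[-\EE\tilde{\mathcal X}(1-e^{-f})\big]+O(1/m).
\]
Let $N\to\infty$ and then $m\to\infty$. The limiting Laplace functional is $\exp[-\rho\int(1-e^{-f})]$, which is that of a Poisson process. Rescaling by $\rho_N$ gives the same limit along every subsequence.
\end{proof}

\medskip
{\it Conclusions}.--
For every fixed $p=\alpha b$, however large, the eigenfunctions of the dBRM model are exponentially localized on a scale of order at most $b^2$. Their scaled entropic length is $O(b^2/N)$, and the levels are Poissonian as soon as $b^2/N\to0$. The explicit dependence on $p$ also gives $\xi\le b^{2+o(1)}$ in bounded energy intervals when $1\le p=o(\ln b)$.

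Two questions remain open here. First, our estimates are upper bounds. The exponent 2 is the one predicted for a diffusive wire, and we expect it to be attained for large $p$, but we do not prove a matching lower bound or derive the crossover function in (\ref{fit}). Second, the factor $e^{Cp}$ comes from the rarity of isolated and pendant vertices. The bounds therefore lose their force at fixed $\alpha$ and large $b$, which is the regime simulated in \cite{MB}, and that regime requires a different argument.

\end{document}
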